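\documentclass[reqno,11pt]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\bnb}{\overline{\nabla}}
\newcommand{\idm}{\mathscr D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1.}\ }

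\begin{document}

\title[A sharp stability condition in incompressible elastodynamics]
{A Sharp Stability Condition for the Free Boundary Problem of Incompressible Neo-Hookean Elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free boundary problem of incompressible neo-Hookean elastodynamics is considered in bounded domains of $\R^n$. \textit{A priori} estimates and local solutions are obtained in $H^s$ for every $s>n/2+1$, with uniqueness for $s>5/2$. The stability condition involves the Lie brackets of the columns of the deformation tensor, and it allows the Taylor sign condition and the non-collinearity condition to fail at the same point. If the opposite strict inequality holds at one point, then arbitrarily small perturbations of the data admit no $H^s$ solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, up to a borderline case, when the free surface of an incompressible neo-Hookean material is stable enough for the motion to exist. The material fills a bounded domain $\idm_t\subset\R^n$, $n\gs2$. Its velocity $v$, its pressure $p$ and the columns $F_1,\dots,F_m$ of its deformation tensor $F$ obey
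\begin{subequations}\label{eld}
\begin{align}
&D_tv+\nb p=\sum_jF_j\cdot\nb F_j,\label{eld.v}\\
&D_tF_j=F_j\cdot\nb v,\label{eld.F}\\
&\dv v=0,\qquad \dv F_j=0
\end{align}
\end{subequations}
in $\idm_t$, where $D_t=\D_t+v\cdot\nb$. With $N$ the outward unit normal, the boundary conditions are
\begin{equation}\label{bc}
p=0\ \text{ and }\ F_j\cdot N=0\ \text{ on }\D\idm_t,\qquad D_t\text{ is tangent to }\bigcup_t\{t\}\times\D\idm_t .
\end{equation}
Elastodynamics is the case $m=n$. We allow any $m\gs0$ because the existence proof uses extra columns. The case $m=1$ is ideal magnetohydrodynamics (MHD), and $m=0$ is the Euler system. At each time the pressure, and with it the Taylor coefficient $a=-\nb_Np$, is determined by
\begin{equation}\label{press}
\Delta p=\sum_j\tr\big((\nb F_j)^2\big)-\tr\big((\nb v)^2\big)\ \text{ in }\idm_t,\qquad p=0\ \text{ on }\D\idm_t .
\end{equation}

Hao and Wang \cite{HW}, building on Christodoulou and Lindblad \cite{CL}, proved \textit{a priori} estimates of order $n+1$ for \eqref{eld}--\eqref{bc} when $n=2,3$ and the Taylor sign condition $a>0$ holds. For the compressible problem, Trakhinin \cite{Tr} showed that this condition can be replaced by non-collinearity, which means that the $F_j$ span the tangent space of the boundary. He also showed that the problem with frozen coefficients is ill-posed when both conditions fail. For the incompressible problem see \cite{GW,HH,LWZ1}. The most general condition known to us is that of Li, Wang and Zhang \cite{LWZ2}. They obtain a unique solution in $L^\infty_tH^s$, for integers $s\gs4$ and a periodic graph in three dimensions, under the \emph{mixed condition}: at each boundary point, $a>0$ or non-collinearity holds.

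The range $s>n/2+1$ has been reached under the Taylor sign condition for the Euler and MHD equations by Ifrim, Pineau, Tataru and Taylor \cite{IPTT1,IPTT2}. Hao and Yang \cite{HY} removed the extra regularity along the magnetic field required in \cite{IPTT2}, for $n=3$ and $5/2<s<4$. Ill-posedness with $a<0$ is known for those two systems at particular rotating solutions \cite{Eb,HL,H1,H2}.

Freezing the coefficients discards the Lie brackets of the columns, and these turn out to be exactly as strong as the Taylor coefficient. For a boundary point $x$ and a tangent vector $\xi$ at $x$, put
\[
B_{jk}(x,\xi)=\xi\cdot(F_j\cdot\nb F_k-F_k\cdot\nb F_j)(x),\qquad
\beta(x,\xi)=\tfrac12\tr\sqrt{B^\top B}\gs0 .
\]
For $m\ls3$ this is $\beta=(\sum_{j<k}B_{jk}^2)^{1/2}$. Our stability condition is
\begin{equation}\label{S}
a(x)+\beta(x,\xi)>0\quad\text{whenever $\xi$ is a unit tangent vector with }F(x)^\top\xi=0 .
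\end{equation}
The mixed condition is \eqref{S} with $\beta$ deleted. By compactness, \eqref{S} holds if and only if, for some $\eps>0$,
\begin{equation}
a(x)+\beta(x,\xi)+\eps^{-1}|F(x)^\top\xi|^2\gs\eps\quad\text{for all unit tangent vectors }\xi. \tag{$\mathrm S_\eps$}
\end{equation}

To measure the boundary, fix a smooth bounded domain $\Omega$, and identify a neighborhood of $\Sigma=\D\Omega$ smoothly with the collar $\Sigma\times(-2,2)\ni(y,z)$, so that $\Omega$ corresponds to $z<0$. Fix a right inverse $\mathsf E:H^\sigma(\Sigma)\to H^{\sigma+1/2}(\Sigma\times\R)$, $\sigma>0$, of the trace on $z=0$, with values supported in $|z|\ls1$. If
\[
[h]:=\|\D_z\mathsf Eh\|_{L^\infty}\ls\tfrac12,
\]
then $\Phi_h(y,z)=(y,z+\mathsf Eh(y,z))$, extended by the identity, is a diffeomorphism of $\R^n$. The domain $\idm_h=\Phi_h(\Omega)$ is bounded by the graph $z=h(y)$. Every bounded $H^s$ domain has this form, with $[h]<1/4$, for a suitable collar. Indeed, a smooth transversal flow gives a collar in which its boundary is a graph, and one then subtracts from $z$ a smooth approximation of the height.

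Functions on $\idm_h$ and $\D\idm_h$ are identified with their pullbacks by $\Phi_h$. We write $\|\cdot\|_\sigma$ and $|\cdot|_\sigma$ for the norms of $H^\sigma(\Omega)$ and $H^\sigma(\Sigma)$. A \emph{state} is a triple $U=(h,v,F)$ with $[h]\ls1/2$, with $\dv v=\dv F_j=0$ in $\idm_h$ and $F_j\cdot N=0$ on $\D\idm_h$, and with
\[
\|U\|_s:=|h|_s+\|v\|_s+\|F\|_s<\infty .
\]
A \emph{solution} on $[0,T]$ is a family of states, bounded in $\|\cdot\|_s$ and continuous in $\|\cdot\|_0$, which satisfies \eqref{eld}--\eqref{press}. Our results are the following two theorems.

\begin{theorem}\label{MAIN}
Let $n\gs2$, $s>n/2+1$ and $M,\eps>0$. There are $T,M_1>0$, depending only on $n,m,s,M,\eps$ and the collar, with the following properties. Let $U_*$ be a state with $\|U_*\|_s\ls M$ and $[h_*]<1/4$ which satisfies $(\mathrm S_\eps)$.
\begin{enumerate}
\item[(i)] Every solution on $[0,T']$, $T'\ls T$, with $U(0)=U_*$ satisfies
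\[
\|U(t)\|_s\ls M_1,\qquad [h(t)]\ls\tfrac38\qquad\text{and}\qquad(\mathrm S_{\eps/2})\qquad\text{for }0\ls t\ls T'.
\]
\item[(ii)] A solution with $U(0)=U_*$ exists on $[0,T]$.
\item[(iii)] If $s>5/2$, which is automatic for $n\gs3$, the solution is unique. The solutions issuing from two such states satisfy $\sup_{[0,T]}\|U-\wt U\|_{s-1}\ls C(M,\eps)\|U_*-\wt U_*\|_{s-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{SHARP}
Let $n\gs2$ and $s>n/2+1$, and let $U_*$ be a state with $[h_*]<1/4$. Suppose that $F(x)^\top\xi=0$ and $a(x)+\beta(x,\xi)<0$ for some boundary point $x$ and some unit tangent vector $\xi$. Then every $H^s$ neighborhood of $U_*$ contains a state which is not the initial value of a solution on any interval $[0,T]$, $T>0$.
\end{theorem}

\begin{example}
In the unit ball of $\R^3$ take
\[
v=b\,e_3\times x,\qquad F_1=e_1\times x,\qquad F_2=e_2\times x,\qquad F_3=0 .
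\]
Then $\Delta p=2b^2-4$ and $a=(4-2b^2)/3$. The equation $F^\top\xi=0$ means that $x_3=0$ and $\xi=\pm e_3\times x$, and there $\beta=1$. So the mixed condition holds only for $b^2<2$. Theorem \ref{MAIN} applies for $b^2<7/2$, and Theorem \ref{SHARP} for $b^2>7/2$.

Now let $2<b^2<7/2$ and replace $F_3$ by $\kappa\,x\times\nb(x_1x_3)$ with $\kappa\ne0$ small. All nearby states satisfy \eqref{S} and have $a<0$ everywhere. For each of them, $F_1$ and $F_2$ annihilate a tangent direction $\xi$ along a closed curve near the equator. Since $\xi\cdot F_3$ changes sign on this curve, non-collinearity fails at some point. Thus Theorem \ref{MAIN} covers a nonempty open set of data that violate the mixed condition.
\end{example}

Compared with \cite{HW,LWZ2}, Theorem \ref{MAIN} weakens the stability condition and lowers the regularity, in three dimensions from $H^4$ to $H^s$ with $s>5/2$. The brackets contribute only when $n\gs3$ and $m\gs2$; otherwise \eqref{S} is the mixed condition. For $m=0$, Theorem \ref{SHARP} shows that $a\gs0$ is necessary for well-posedness of the Euler equations, which \cite{IPTT1} records as expected but unproved in general. We do not treat the case where the minimum in \eqref{S} is zero, nor uniqueness for $n=2$ and $s\ls5/2$. We also do not prove continuity in the strong $H^s$ topology, which \cite{IPTT1,IPTT2,HY} obtain for their systems.

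The proofs rest on the equation $(D_t^2-\sum_j(F_j\cdot\nb)^2+a\Lambda)N=R$, where $\Lambda$ is the Dirichlet--Neumann operator and $R$ is of lower order. It is an intrinsic, low regularity form of the equation for the slope of the graph in \cite{LWZ2}, and it uses geometric identities of the kind found in \cite{SZ}. We approximate $\Lambda$ by the factorization method of \cite{ABZ}. Condition \eqref{S} is then Melin's condition \cite{Me} for the spatial part of the equation, and we prove the version of his inequality needed for our rough coefficients. Solutions are built by adding small columns to $F$. These play the role of the regularizing term in \cite{LWZ2}, and they make the Lagrangian problem semilinear, in the spirit of \cite{EM}. Theorem \ref{SHARP} uses a frequency localized form of the virial argument of \cite{LMP}.

Section \ref{sec.ref} transfers the problem to $\Omega$ and derives the equations for the normal and the vorticities. Section \ref{sec.surf} treats the operators on the free surface. The energy estimates are proved in Section \ref{sec.en} under \textit{a priori} assumptions, which are verified in Section \ref{sec.ver}. Section \ref{sec.ex} completes the proof of Theorem \ref{MAIN}, and Section \ref{sec.sharp} proves Theorem \ref{SHARP}. The standard tools are stated in the appendix.

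\section{Reformulation on a Fixed Domain}\label{sec.ref}

Put $d=n-1$ and fix $s_0$ with
\[
\max(n/2+1,\,s-1/2)<s_0<s .
\]
A constant $C$ may depend on an upper bound for $\|U\|_s$. A constant $C_0$ depends only on $\eps$ and on an upper bound for $\|U\|_{s_0}$. By \eqref{prod}, $H^{s-3/2}(\Sigma)$ and $H^{s_0-3/2}(\Sigma)$ are algebras which multiply $H^{\pm1/2}(\Sigma)$.

We write $\nb$ for Eulerian derivatives and $\D$ for derivatives on $\Omega$ or $\Sigma$. Thus $\nb=A\D$, with $A$ the inverse transpose of $\D\Phi_h$. Let $\Pi=I-N\otimes N$, and let $\bnb=\Pi\nb$ be the tangential gradient. Let $\cH$ be harmonic extension to $\idm_h$, and $\Lambda=\nb_N\cH$.

The operators $D_t$ and $X_j=F_j\cdot\nb$ commute by \eqref{eld.F}, and they are tangent to the boundary. On $\Sigma$ we have $D_t=\D_t+V$, where $V$ and $X_j$ are the vector fields with components $v\cdot\nb y$ and $F_j\cdot\nb y$. Here $y$ and $z$ are the collar coordinates, viewed as fixed smooth functions in $\R^n$. Consequently
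\begin{equation}\label{VX}
V,\quad X_j,\quad D_th=v\cdot\nb z,\quad X_jh=F_j\cdot\nb z\quad\text{belong to }H^{s-1/2}(\Sigma).
\end{equation}
The position vector $x=\Phi_h|_\Sigma$ satisfies $D_tx=v$ and $X_jx=F_j$. Identify tangent vectors of $\D\idm_h$ with covectors on $\Sigma$ by the induced metric, whose norm we denote by $|\xi|_h$. Then $B_{jk}=\langle\xi,[X_j,X_k]\rangle$, and $(\mathrm S_\eps)$ reads
\begin{equation}\label{Shom}
a|\xi|_h+\beta(y,\xi)+\eps^{-1}|\xi|_h^{-1}\sum_j\langle\xi,X_j\rangle^2\gs\eps|\xi|_h\quad\text{on }T^*\Sigma\setminus0 .
\end{equation}
The normal is a smooth function $N=\mathsf N(y,h,\D h)$. If $\mathsf x(y,z)\in\R^n$ is the point with collar coordinates $(y,z)$, the inverse relation is
\begin{equation}\label{hN}
\D_yh=-\frac{N\cdot\mathsf x_y(y,h)}{N\cdot\mathsf x_z(y,h)},
\end{equation}
and the denominator is at least $1/C_0$.

The following notation lets us estimate a quantity and its differences together. A quantity $f$ determined by the state is in $\cO^\sigma$, on $\Omega$ or on $\Sigma$, if its $H^\sigma$ norm is at most $C$ and if, \emph{when $s>5/2$}, its values at two states satisfy
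\[
\|f-\wt f\|_{H^{\sigma-1}}\ls C\|U-\wt U\|_{s-1}.
\]
Here $C$ depends on the norms of both states. For instance $A\in\cO^{s-1/2}(\Omega)$, $N\in\cO^{s-1}(\Sigma)$ and $V,X_j\in\cO^{s-1/2}(\Sigma)$. We use three rules.
\begin{itemize}
\item In dimension $k$, $\cO^{\sigma_1}\cO^{\sigma_2}\subset\cO^\sigma$ if $\sigma_1,\sigma_2\gs\max(\sigma,s-2)$ and $\sigma<\sigma_1+\sigma_2-k/2$.
\item The trace maps $\cO^\sigma(\Omega)$ to $\cO^{\sigma-1/2}(\Sigma)$ if $\sigma\gs s-1$.
\item If $|\sigma-s|\ls1/2$, $\Delta w\in\cO^{\sigma-2}$ and $w|_\Sigma\in\cO^{\sigma-1/2}$, then $w\in\cO^\sigma$.
\end{itemize}
The first two follow from \eqref{prod} and the trace theorem. The third follows from Lemma \ref{lem.ell}(i) with $\tau=s-1/2$. For the difference, apply that lemma to $w-\wt w$ in $H^{\sigma-1}$ and note that
\begin{equation}\label{dLap}
(\Delta-\wt\Delta)\wt w=(A-\wt A)\D\cdot(A\D\wt w)+\wt A\D\cdot\big((A-\wt A)\D\wt w\big)
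\end{equation}
is bounded in $H^{\sigma-3}$ by $C\|A-\wt A\|_{s-3/2}$.

\begin{lemma}\label{lem.a}
We have $p\in\cO^{s+1/2}(\Omega)$, $a\in\cO^{s-1}(\Sigma)$ and
\begin{equation}\label{key}
\bnb a-a\Lambda N\in\cO^{s-3/2}(\Sigma).
\end{equation}
If $s>5/2$, then also $|(a\Lambda-\wt a\wt\Lambda)\wt N|_{s-5/2}\ls C\|U-\wt U\|_{s-1}$.
\end{lemma}

\begin{proof}
The right side of \eqref{press} is in $\cO^{s-1}$, which gives the claims on $p$ and $a$. Hence $\cH a,\cH N\in\cO^{s-1/2}$. Since $\nb p=-aN$ on the boundary, the functions
\[
w=\nb p+(\cH a)(\cH N),\qquad w'=|\cH N|^2-1
\]
vanish there. Their Laplacians are $\nb\Delta p+2\nb\cH a\cdot\nb\cH N$ and $2|\nb\cH N|^2$. These lie in $\cO^{s-2}$, because $s-2<2(s-3/2)-n/2$. Therefore $w,w'\in\cO^s$, and $\nb_Nw,\nb_Nw'\in\cO^{s-3/2}(\Sigma)$. On the boundary, $\Pi\nb_N\nb p=N^k\bnb(\nb_kp)=-\bnb a$ and $\nb_Nw'=2N\cdot\Lambda N$. Thus
\[
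\bnb a-a\Lambda N=-\Pi\nb_Nw-\tfrac12aN\nb_Nw',
\]
which proves \eqref{key}.

Let $s>5/2$ and $\wt w=\wt\cH\wt N\in H^{s-1/2}$. By \eqref{prod}, $H^{s-3/2}\cdot H^{s-3/2}\subset H^{s-2}$ and $H^{s-3/2}\cdot H^{s-5/2}\subset H^{s-3}$ on $\Omega$. So \eqref{dLap} is bounded in $H^{s-3}$ by $C\|U-\wt U\|_{s-1}$, and the same bound follows for $\|\cH\wt N-\wt w\|_{s-1}$. Take normal derivatives. The remaining terms are products of $\D\wt w|_\Sigma\in H^{s-2}$ with differences of coefficients in $\cO^{s-1}(\Sigma)$, and $H^{s-2}\cdot H^{s-2}\subset H^{s-5/2}$ on $\Sigma$.
\end{proof}

From now on $\alpha$ runs over $0,\dots,m$ and $j$ over $1,\dots,m$. Set
\[
\nu_0=-N^k\bnb v^k,\qquad \nu_j=-N^k\bnb F_j^k,\qquad \omega_0=\curl v,\qquad\omega_j=\curl F_j .
\]
Then $\nu_\alpha\in\cO^{s-3/2}(\Sigma)$ and $\omega_\alpha\in\cO^{s-1}(\Omega)$.

\begin{lemma}\label{lem.eq}
Every state satisfies $X_jN=\nu_j$. Along a solution,
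\begin{align}
&D_tN=\nu_0,\qquad D_t\nu_j=X_j\nu_0,\qquad D_t\nu_0=\sum_jX_j\nu_j-a\Lambda N+R,\label{Neq}\\
&D_t\omega_j=X_j\omega_0+S_j,\qquad D_t\omega_0=\sum_jX_j\omega_j+S_0,\label{omeq}
\end{align}
where $R\in\cO^{s-3/2}(\Sigma)$ and $S_\alpha\in\cO^{s-1}(\Omega)$. Moreover $\D_tU\in\cO^{s-1}$ and $|D_ta|_{s-3/2}\ls C$.
\end{lemma}

\begin{proof}
Let $Z$ be $D_t$ or $X_j$, and let $w=Zx$ be the corresponding field $v$ or $F_j$. Apply $Z$ to $N\cdot\D_yx=0$ and $|N|=1$. Since $[Z,\D_y]x$ is tangential, we get $ZN=-N^k\bnb w^k$.

The bracket $[Z,\bnb_i]$ is a vector field on $\Sigma$, so it is determined by its action on $x$:
\[
[Z,\bnb_i]=(Z\Pi^{ik}-\bnb_iw^k)\bnb_k .
\]
Hence $Z^2N+N^k\bnb(Zw^k)$ is a polynomial in $N$ and $\bnb w$, and so belongs to $\cO^{s-3/2}$. All products in this computation are defined by \eqref{prod}, because $s>2$. On the boundary, \eqref{eld.v} reads $D_tv-\sum_jX_jF_j=aN$. Therefore
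\[
D_t\nu_0-\sum_jX_j\nu_j=-N^k\bnb(aN^k)+\cO^{s-3/2}=-\bnb a+\cO^{s-3/2}.
\]
Together with \eqref{key} and $[D_t,X_j]=0$, this gives \eqref{Neq}.

The curl of \eqref{eld} is \eqref{omeq}, with $S_\alpha$ quadratic in $(\nb v,\nb F)$. The claim on $\D_tU$ follows from \eqref{eld}, \eqref{VX} and the formula $\D_tf=D_tf+(\D_t\Phi_h-v)\cdot\nb f$ for pulled back functions.

Finally, difference quotients in \eqref{press} show that $D_tp\in H^1_0$. It satisfies
\[
\Delta D_tp=D_t\Delta p+\Delta v\cdot\nb p+2\nb v:\nb^2p .
\]
Since $D_tv,D_tF_j\in H^{s-1}$, the right side is in $H^{s-2}$, and so $\|D_tp\|_s\ls C$. Now use $D_ta=-\nb_ND_tp+\nb_Nv\cdot\nb p$.
\end{proof}

The bound on $\D_tU$ has a consequence that we use twice.

\begin{lemma}\label{lem.cpt}
A sequence of solutions on $[0,T]$ with $\|U\|_s\ls K$ has a subsequence which converges in $C([0,T];H^{s_0})$ to a solution with the same bound.
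\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem and interpolation give the subsequence. The convergence holds in $C^1$ in space. By Lemma \ref{lem.ell}(i), $p\in H^{s_0+1/2}$ depends continuously on $U\in H^{s_0}$. We can therefore pass to the limit in the equations.
\end{proof}

\section{The Estimates on the Free Surface}\label{sec.surf}

In this section the time is fixed. The quantization $\Op$ and the operators of type $(\mu,\tau)$ are defined in the appendix. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Sigma)$, and put $\jD=(1-\Delta_\Sigma)^{1/2}$. For real $\vartheta\in C_c^\infty(\R)$ and $\lambda\gs1$, the smoothing operators
\begin{equation}\label{Theta}
\Theta=\vartheta(\jD/\lambda)\jD^r
\end{equation}
form a bounded family of order $r$ \cite[Ch.~XII]{Ta}. Define the real operator
\[
P=a\Op(|\xi|_h),
\]
which is of type $(1,s-1)$.

\begin{lemma}\label{lem.DN}
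If $0<r\ls s-3/2$ and $\phi\in H^{s-1}(\Sigma)$, then $|(a\Lambda-P)\phi|_r\ls C|\phi|_{r+1/2}$.
\end{lemma}

\begin{proof}
Let $w=\chi(z)\cH\phi$ on $\Sigma\times[-1,0]$, where $\chi=1$ near $0$ and $\chi=0$ near $-1$. In this proof, ``bounded'' for a term containing $w$ means bounded by $C|\phi|_{r+1/2}$. By Lemma \ref{lem.ell}(i), $w$ and $\D w$ are bounded in $L^2_zH^r$.

Let $g^{zz},g^{zy},g^{yy}$ be the blocks of the inverse of the pulled back Euclidean metric. By the trace theorem they lie in $L^\infty_zH^{s-1}$. Their first derivatives, and the first order coefficients of $\Delta$, lie in $L_z^\infty H^{s-2}$. The roots $\zeta$ of $g^{zz}\zeta^2+2i(g^{zy}\cdot\xi)\zeta-g^{yy}(\xi,\xi)$ are
\[
\zeta_\pm=-\frac{i\,g^{zy}\cdot\xi}{g^{zz}}\pm\frac{\ell}{\sqrt{g^{zz}}},\qquad
\ell^2=g^{yy}(\xi,\xi)-\frac{(g^{zy}\cdot\xi)^2}{g^{zz}} ,
\]
and $\ell=|\xi|_h$ at $z=0$. Put $Z_\pm=\Op(\zeta_\pm)$ and $w_1=(\D_z-Z_+)w$. Then $w_1$ is bounded in $L^2_zH^r$.

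We claim that $f=(\D_z-Z_-)w_1$ is bounded in $L^2_zH^{r-1/2}$. After $\Delta\cH\phi=0$ is used, two kinds of terms remain. The first kind consists of $L^\infty_zH^{s-2}$ coefficients times terms of order at most one in $w$, and includes $(\D_zZ_+)w$. For these we use $H^{s-2}\cdot H^r\subset H^{r-1/2}$. The second kind arises when the coefficients of $Z_+$ are moved to the left in $Z_-Z_+$. These commutators map $H^r$ to $H^{r-1/2}$ by Lemma \ref{lem.com}(ii), and they act on terms of order one in $w$. The claim follows.

Lemma \ref{lem.com}(ii) also shows that $[\Theta,Z_-]$ maps $H^r$ to $H^{-1/2}$. G\aa rding's inequality, Lemma \ref{lem.com}(iii), applied to $-Z_-$ now gives
\[
\frac d{dz}|\Theta w_1|_0^2+c|\Theta w_1|_{1/2}^2\ls C\big(|w_1|_r^2+|f|_{r-1/2}^2\big).
\]
Integrate over $[-1,0]$, take $\vartheta=1$ near $0$, and let $\lambda\to\infty$. Thus $w_1|_{z=0}$ is bounded in $H^r$. Finally,
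\[
\Lambda\phi=(g^{zz})^{-1/2}(g^{zz}\D_z+g^{zy}\cdot\D_y)w\big|_{z=0}.
\]
This equals $\Op(|\xi|_h)\phi+\sqrt{g^{zz}}\,w_1|_{z=0}$, up to an operator of type $(0,s-1)$ applied to $\phi$.
\end{proof}

The stability condition enters the energy estimates only through the next lemma.

\begin{lemma}\label{lem.melin}
If $(\mathrm S_\eps)$ holds, then for all smooth real $u$,
\[
|u|_{1/2}^2+\sum_j|X_ju|_0^2\ls C_0\Big(\sum_j|X_ju|_0^2+(Pu,u)\Big)+C_0'|u|_0^2 ,
\]
where $C_0'$ has the same dependence as $C_0$.
\end{lemma}

\begin{proof}
On the unit cosphere bundle of $\Sigma$, consider
\[
J=(1-3\kappa)B(B^\top B+\kappa)^{-1/2},\qquad k_j=\eps^{-1}\langle\xi,X_j\rangle/|\xi|_h .
\]
The matrix $J$ is real and antisymmetric, with operator norm at most $1-3\kappa$. As $\kappa\to0$, the sum $\frac12\sum_{j,k}J_{jk}B_{jk}$ tends uniformly to $\beta$. For fixed $\kappa$, the functions $J$ and $k_j$ are H\"older continuous, with norms controlled by $\|U\|_{s_0}$ and $\eps$.

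Fix $\kappa$ small, mollify $J$ and $k_j$, and extend them to be homogeneous of degree zero. Mollification preserves the antisymmetry and the norm bound. By \eqref{Shom} we obtain smooth symbols, with seminorms and $1/\kappa$ bounded by $C_0$, such that
\[
a|\xi|_h+\frac12\sum_{j,k}J_{jk}B_{jk}+\sum_jk_j\langle\xi,X_j\rangle\gs\frac\eps2|\xi|_h .
\]
With $H_{jk}=\Op(-iJ_{jk})$ and $K_j=\Op(-ik_j)$, the left side is the principal symbol of
\[
P'=P+\frac12\sum_{j,k}[X_j,X_k]H_{jk}+\sum_jX_jK_j .
\]
This operator is of type $(1,s_0-3/2)$. By Lemma \ref{lem.com}(iii),
\begin{equation}\label{gard}
\re(P'u,u)\gs C_0^{-1}|u|_{1/2}^2-C_0|u|_0^2 .
\end{equation}

Write $Xu=(X_1u,\dots,X_mu)$, and call a term negligible if it is at most $C_0(|Xu|_0+|u|_0)|u|_0$ in absolute value. Integration by parts shows that $(X_jK_ju,u)$ is negligible. By antisymmetry, $\frac12\sum[X_j,X_k]H_{jk}=\sum X_jX_kH_{jk}$. The commutator $[X_k,H_{jk}]$ is bounded on $L^2$, so up to negligible terms
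\[
\sum_{j,k}(X_jX_kH_{jk}u,u)=-\sum_{j,k}(H_{jk}X_ku,X_ju)=-(HXu,Xu).
\]
The norm bound on the symbol of $H$ implies $|Hf|_0\ls(1-2\kappa)|f|_0+C_0|f|_{-1}$. Also $|Xu|_{-1}\ls C_0|u|_0$. With Young's inequality we conclude that
\[
\re(P'u,u)\ls(Pu,u)+(1-\kappa)|Xu|_0^2+C_0|u|_0^2 .
\]
Combining this with \eqref{gard} proves the lemma.
\end{proof}

\section{The $s$-th Order Energy Estimates}\label{sec.en}

Let $U$ be a solution and $0<r\ls s-3/2$. We first study the linear system
\begin{equation}\label{lin}
\begin{aligned}
D_t\phi&=\phi_0+g_0,&\qquad X_j\phi&=\phi_j+g_j,\\
D_t\phi_j&=X_j\phi_0+f_j,& D_t\phi_0&=\sum_jX_j\phi_j-a\Lambda\phi+f_0 .
\end{aligned}
\end{equation}
Here $\phi$ is bounded in $H^{s-1}(\Sigma)$, the $\phi_\alpha$ are bounded in $H^r(\Sigma)$, and all are continuous in time with values in $L^2$. Put
\[
\cN=|\phi|_{r+1/2}+\sum_\alpha|\phi_\alpha|_r,\qquad \cR=|g_0|_{r+1/2}+\sum_\alpha|f_\alpha|_r ,
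\]
and assume that $\cR$ is bounded. With $\Theta$ as in \eqref{Theta}, define the energy
\begin{equation}\label{energy}
E_\lambda=\sum_\alpha|u_\alpha|_0^2+(Pu,u),\qquad u=\Theta\phi,\quad u_\alpha=\Theta\phi_\alpha .
\end{equation}

\begin{lemma}\label{lem.lin}
Without any stability assumption, and uniformly in $\lambda$,
\begin{equation}\label{dE}
\Big|\frac d{dt}E_\lambda\Big|\ls C(\|U(t)\|_s)\,\cN(\cN+\cR).
\end{equation}
If $(\mathrm S_{\eps/2})$ holds on $[0,t]$, then
\begin{equation}\label{linest}
\cN(t)^2\ls C_0\Big(\cN(0)^2+|\phi(t)|_r^2+\sum_j|g_j(t)|_r^2+\int_0^tC(\|U\|_s)\,\cN(\cN+\cR)\,dt'\Big).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\Theta$ to \eqref{lin}. We obtain
\begin{equation}\label{ueq}
D_tu=u_0+e,\qquad D_tu_j=X_ju_0+e_j,\qquad D_tu_0=\sum_jX_ju_j-Pu+e_0,
\end{equation}
where
\begin{align*}
e&=[V,\Theta]\phi+\Theta g_0,\qquad e_j=[V,\Theta]\phi_j-[X_j,\Theta]\phi_0+\Theta f_j,\\
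e_0&=[V,\Theta]\phi_0-\sum_j[X_j,\Theta]\phi_j+[P,\Theta]\phi+\Theta(P-a\Lambda)\phi+\Theta f_0 .
\end{align*}
Lemmas \ref{lem.com} and \ref{lem.DN} give $|e|_{1/2}+\sum_\alpha|e_\alpha|_0\ls C(\cN+\cR)$.

Write $P=\sum_lc_lQ_l$ as in the appendix, with $c_l=aG_l(y,h,\D h)$ real and $Q_l$ of real principal symbol. By \eqref{VX}, $D_t\D h=\D D_th-\D V\cdot\D h\in H^{s-3/2}$. With Lemma \ref{lem.eq} this gives $\sum_l|D_tc_l|_{s-3/2}\ls C$. By Lemma \ref{lem.com}, the operators
\begin{align*}
[D_t,P]&=\sum_l\big((D_tc_l)Q_l+c_l[V,Q_l]\big):H^{1/2}\to H^{-1/2},\\
P^*-P&=\sum_l\big([Q_l^*,c_l]+c_l(Q_l^*-Q_l)\big):H^{1/2}\to L^2
\end{align*}
have norm at most $C$. The divergences of $V$ and $X_j$ on $\Sigma$ multiply $L^2$ and $H^{1/2}$. Hence, up to terms bounded by $C\cN(\cN+\cR)$,
\[
\frac d{dt}\sum_\alpha|u_\alpha|_0^2=-2(Pu,u_0),\qquad \frac d{dt}(Pu,u)=2(Pu,u_0).
\]
Adding these proves \eqref{dE}.

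Lemma \ref{lem.com}(i), with $s_0$ in place of $s$, gives $|X_ju-u_j|_0\ls C_0(|\phi|_r+|g_j|_r)$. By Lemma \ref{lem.melin} and Young's inequality,
\[
E_\lambda\gs C_0^{-1}\Big(|u|_{1/2}^2+\sum_\alpha|u_\alpha|_0^2\Big)-C_0\Big(|\phi|_r^2+\sum_j|g_j|_r^2\Big).
\]
Also $E_\lambda(0)\ls C_0\cN(0)^2$. Integrate \eqref{dE}, take $\vartheta=1$ near $0$, and let $\lambda\to\infty$ to obtain \eqref{linest}.
\end{proof}

\begin{theorem}\label{thm.en}
There are an increasing function $C_1$ and a constant $M_1=M_1(M,\eps)$ with the following property. Suppose that a solution with $\|U(0)\|_s\ls M$ satisfies on $[0,t]$ the assumptions
\begin{equation}\label{apriori}
\|U\|_{s_0}\ls M+1,\qquad(\mathrm S_{\eps/2}),\qquad \int_0^tC_1(\|U\|_s)\,dt'\ls1 .
\end{equation}
Then $\|U(t)\|_s\ls M_1$.
\end{theorem}

\begin{proof}
We choose $C_1$ larger than every constant that appears below under a time integral.

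\step{Step 1: The free surface}
By Lemma \ref{lem.eq}, $(\phi,\phi_\alpha)=(N,\nu_\alpha)$ solves \eqref{lin} with $f_0=R$ and no other source. Take $r=s-3/2$. Then $\cN+\cR\ls C$ and $|N|_r\ls C_0$. So \eqref{linest} and \eqref{hN} give
\begin{equation}\label{step1}
|h(t)|_s+\sum_\alpha|\nu_\alpha(t)|_{s-3/2}\ls C(M,\eps).
\end{equation}

\step{Step 2: The vorticities}
Given $f$ on $\idm_h$, extend $f\circ\Phi_h$ from $\Omega$ to $\R^n$ by a fixed extension operator and compose with $\Phi_h^{-1}$. Call the result $f^\sharp$. Composition with $\Phi_h^{\pm1}$ has norm at most $C_0$ on $H^\sigma(\R^n)$ for $0\ls\sigma\ls s$, because $s_0+1/2>s$.

Let $\bar\omega$ solve the linear symmetric hyperbolic system \eqref{omeq} on $\R^n$, with coefficients $v^\sharp,F_j^\sharp$, sources $S_\alpha^\sharp$ and data $\omega_\alpha(0)^\sharp$. Since $D_t$ and $X_j$ are tangent to the boundary, the $L^2(\idm_t)$ energy identity for $\bar\omega-\omega$ has no boundary term. Hence $\bar\omega=\omega$ in $\idm_t$. By \eqref{hyp} and \eqref{apriori},
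\begin{equation}\label{step2}
\sum_\alpha\|\omega_\alpha(t)\|_{s-1}\ls C(M).
\end{equation}

\step{Step 3: The velocity and the deformation tensor}
Apply Lemma \ref{lem.ell}(ii) with $\tau=s-1$ and $\sigma=s$ to $v$ and to each $F_j$. Its constant is of the form $C_0$. The boundary terms are the $\nu_\alpha$, so \eqref{step1} and \eqref{step2} finish the proof.
\end{proof}

\section{Verification of the A Priori Assumptions}\label{sec.ver}

We now prove Theorem \ref{MAIN}(i). The left side of $(\mathrm S_\eps)$ depends uniformly continuously on $(a,h,F)$ in bounded subsets of $C^0\times C^1\times C^1$. Moreover $[h]$ is controlled by $|h|_{s_0}$. So there is $\delta_0=\delta_0(M,\eps)\in(0,1]$ such that
\[
\varrho(t):=\|U(t)-U(0)\|_{s_0}+\|a(t)-a(0)\|_{L^\infty}\ls\delta_0
\]
implies $(\mathrm S_{\eps/2})$, $[h(t)]\ls3/8$ and $\|U(t)\|_{s_0}\ls M+1$. By interpolation, $\varrho$ is continuous.

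Let $[0,t_*]\subset[0,T']$ be the largest interval on which $\varrho\ls\delta_0$ and $\int_0^tC_1(\|U\|_s)\,dt'\ls1$. On this interval Theorem \ref{thm.en} gives $\|U\|_s\ls M_1$. Lemmas \ref{lem.a} and \ref{lem.eq} then give
\[
\|\D_tU\|_0+|\D_ta|_0+|a|_{s-1}\ls C(M_1).
\]
Interpolating, we find $\theta>0$ such that, for $t\ls t_*\ls1$,
\[
\varrho(t)\ls C(M_1)t^\theta,\qquad \int_0^tC_1(\|U\|_s)\,dt'\ls tC_1(M_1).
\]
Choose $T=T(M,\eps)\ls1$ so that these bounds are at most $\delta_0/2$ and $1/2$ for $t\ls T$. Continuity then forces $t_*=T'$, and (i) is proved.

\section{Existence and Uniqueness}\label{sec.ex}

We first show how to move the boundary of a state while keeping the constraints.

\begin{lemma}\label{lem.pert}
Let $U$ be a state with $[h]<1/2$. Suppose that $|\varphi|_s$ is small and $X_j\varphi\in H^{s-1/2}$ for all $j$. Then there is a state $U^\varphi=(h+\varphi,v^\varphi,F^\varphi)$ which induces the same vector fields $X_j$ on $\Sigma$ and satisfies, for $\sigma\in\{s_0,s\}$,
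\[
\|v^\varphi-v\|_\sigma\ls C_U|\varphi|_{\sigma-1/2},\qquad
\|F_j^\varphi-F_j\|_\sigma\ls C_U\big(|\varphi|_{\sigma-1/2}+|X_j\varphi|_{\sigma-1/2}\big).
\]
Moreover $U$ is the $H^s$ limit of smooth states.
\end{lemma}

\begin{proof}
Primes refer to the geometry of $h+\varphi$. For $w=v$ or $F_j$, regarded as a function on $\Omega$, we have $\dv'w=(A'-A)\D\cdot w$. Its $H^{\sigma-1}$ norm is at most $C|\varphi|_{\sigma-1/2}$.

Subtract from $v$ the multiple of the position vector that makes the integral of its divergence vanish. Then remove the divergence by Lemma \ref{lem.ell}(iv). This gives $v^\varphi$.

The boundary value of $F_j$ is $X_jx$, where $x=\mathsf x(y,h)$. The chain rule and \eqref{VX} give
\[
|X_jx'-X_jx|_{\sigma-1/2}\ls C\big(|\varphi|_{\sigma-1/2}+|X_j\varphi|_{\sigma-1/2}\big).
\]
Add to $F_j$ the lifting $\mathsf E(X_jx'-X_jx)$. The new field is tangent to the new boundary and induces $X_j$. In particular its divergence has integral zero. Lemma \ref{lem.ell}(iv) removes the divergence without changing the boundary value.

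For the last claim take $\varphi=(\vartheta(\jD/\lambda)-1)h$ with $\vartheta=1$ near $0$, so that $h+\varphi$ is smooth. The commutators $[X_j,\vartheta(\jD/\lambda)]$ are uniformly bounded on $H^{s-1/2}$ and tend to zero on smooth functions, hence strongly. With \eqref{VX} this gives $X_j\varphi\to0$ in $H^{s-1/2}$, and so $U^\varphi\to U$ in $H^s$. On the smooth domain $\idm_{h+\varphi}$ we approximate the fields by smooth ones. We then restore the constraints by subtracting gradients, solving a Dirichlet problem for $v$ and a Neumann problem for each $F_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(ii)]
In Steps 1 and 2 we assume that $U_*$ is smooth and that its columns span the tangent space at every point of the boundary of $O=\idm_{h_*}$.

\step{Step 1: A semilinear problem}
Let $Y_j=F_{*j}\cdot\nb$ and
\[
\mathcal Y=\{\eta\in H^s(O;\R^n):Y_j\eta\in H^s(O)\text{ for all }j\}.
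\]
Since the $Y_j$ span, the trace of $\eta\in\mathcal Y$ lies in $H^{s+1/2}(\D O)$. Let $(\eta,\dot\eta)\in\mathcal Y\times H^s$ with $\det\D\eta>0$ on $\overline O$, and put $\nb^\eta=(\D\eta)^{-\top}\D$. Define $\mathcal G(\eta,\dot\eta)=\nb^\eta q$, where
\[
\nb^\eta\cdot\nb^\eta q=f:=\sum_j\tr\big((\nb^\eta Y_j\eta)^2\big)-\tr\big((\nb^\eta\dot\eta)^2\big)\in H^{s-1},\qquad q|_{\D O}=0 .
\]
Then $\dv^\eta\mathcal G=f$ and $\curl^\eta\mathcal G=0$, and $\mathcal G\cdot Y_j\eta=Y_jq=0$ on $\D O$.

For smooth $\eta$ and $f$, Lemma \ref{lem.ell}(i) and (iii) bound $\mathcal G$ in $H^s$. The bound extends to the general case by approximating $f$ in $H^{s-1}$, and $\eta$ in $H^s$ together with its trace in $H^{s+1/2}$. For two pairs $(\eta,\dot\eta)$, the difference $w=\mathcal G-\wt{\mathcal G}$ satisfies
\begin{gather*}
\dv^\eta w=f-\wt f-(\dv^\eta-\dv^{\wt\eta})\wt{\mathcal G},\qquad
\curl^\eta w=-(\curl^\eta-\curl^{\wt\eta})\wt{\mathcal G},\\
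w\cdot Y_j\eta=-\wt{\mathcal G}\cdot Y_j(\eta-\wt\eta)\quad\text{on }\D O .
\end{gather*}
The same estimates show that $\mathcal G:\mathcal Y\times H^s\to H^s$ is Lipschitz on bounded sets on which $\det\D\eta$ is bounded below.

The linear equation $\ddot\eta=\sum_jY_j^2\eta$ is the symmetric system
\begin{equation}\label{sym}
\D_tw_0=\sum_jY_jw_j,\qquad\D_tw_j=Y_jw_0
\end{equation}
for $(w_0,w_j)=(\dot\eta,Y_j\eta)$. It is solved by extension to $\R^n$, and the restriction to $O$ is unique because the $Y_j$ are tangent to $\D O$. So it generates a strongly continuous group on $\mathcal Y\times H^s$. Picard iteration now solves
\begin{equation}\label{lag}
\ddot\eta-\sum_jY_j^2\eta=-\mathcal G(\eta,\dot\eta),\qquad\eta(0)=\mathrm{id},\quad\dot\eta(0)=v_* .
\end{equation}
The solution continues as long as it stays bounded and $\det\D\eta$ stays bounded below.

\step{Step 2: Continuation up to time $T$}
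Let $[0,T^*)$ be the maximal interval on which $\eta$ exists and embeds $\overline O$ onto some $\overline{\idm_h}$ with $[h]<1/2$. These conditions are open, so $T^*>0$. The fields $v=\dot\eta\circ\eta^{-1}$ and $F_j=(Y_j\eta)\circ\eta^{-1}$ satisfy \eqref{eld.v}, \eqref{eld.F}, \eqref{bc} and \eqref{press}. Taking divergences gives
\[
D_t\dv v=\sum_jX_j\dv F_j,\qquad D_t\dv F_j=X_j\dv v .
\]
After composition with $\eta$ this is \eqref{sym} with zero data. So the divergences vanish, $\det\D\eta=1$, and we have a solution.

Suppose that $T^*\ls T$. Part (i) gives $\|U\|_s\ls M_1$ and $[h]\ls3/8$ on $[0,T^*)$. The map $\eta$ is the restriction of the flow of $v^\sharp\in L^\infty_tH^s(\R^n)$. It is therefore bounded in $H^s$ and uniformly bi-Lipschitz, and $\dot\eta=v\circ\eta$ and $Y_j\eta=F_j\circ\eta$ are bounded in $H^s$. Hence \eqref{lag} continues past $T^*$, and the open conditions still hold at $T^*$. This contradiction shows that $T^*>T$.

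\step{Step 3: General data}
Approximate $U_*$ by smooth states, using Lemma \ref{lem.pert}. For each of them let $\rho$ be a smooth defining function of the domain, and append the $n(n-1)/2$ columns
\[
\kappa\,(\nb_i\rho\,e_k-\nb_k\rho\,e_i),\qquad i<k .
\]
They are divergence free and tangent to the boundary, and they span its tangent space. Let $\kappa\to0$ so fast that they tend to zero in $H^s$. Zero columns change neither $a$ nor $\beta$. Hence the enlarged states eventually satisfy $(\mathrm S_{\eps/2})$ and $[h]<1/4$, and have norm at most $M+1$.

Decrease $T$ to the time given by (i) for these parameters and for $m+n(n-1)/2$ columns. Steps 1 and 2 give solutions on $[0,T]$ with a common bound, and Lemma \ref{lem.cpt} gives a limit solution. Its extra columns vanish initially, hence for all times by \eqref{eld.F}. Deleting them proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(iii)]
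Both solutions obey (i). Let $\mathsf d=\|U-\wt U\|_{s-1}$ and $\mathsf d'=\|U-\wt U\|_{s-3/2}$, and take $r=s-5/2>0$. The differences $\phi=N-\wt N$ and $\phi_\alpha=\nu_\alpha-\wt\nu_\alpha$ solve \eqref{lin} with
\[
g_0=-(V-\wt V)\wt N,\qquad g_j=-(X_j-\wt X_j)\wt N .
\]
The $f_\alpha$ are sums of terms of the forms
\[
(V-\wt V)\wt\nu_\alpha,\qquad (X_j-\wt X_j)\wt\nu_\alpha,\qquad R-\wt R,\qquad(a\Lambda-\wt a\wt\Lambda)\wt N .
\]
By \eqref{prod} and Lemmas \ref{lem.a} and \ref{lem.eq}, we have $\cN+\cR\ls C\mathsf d$ and $|\phi|_r+\sum_j|g_j|_r\ls C\mathsf d'$. So \eqref{linest} gives
\begin{equation}\label{diff}
\cN(t)^2\ls C\Big(\mathsf d(0)^2+\mathsf d'(t)^2+\int_0^t\mathsf d^2\,dt'\Big).
\end{equation}

Next we compare the vorticities. Differentiation along the segment from $\wt h$ to $h$ shows that
\[
\|f\circ\Phi_h-f\circ\Phi_{\wt h}\|_{H^{\sigma-1}(\R^n)}\ls C\|f\|_{H^\sigma(\R^n)}|h-\wt h|_{s-1},\qquad1\ls\sigma\ls s .
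\]
Hence the differences of $v^\sharp$ and $F^\sharp$ in $H^{s-1}$, and those of $S^\sharp$ and $\omega^\sharp$ in $H^{s-2}$, are at most $C\mathsf d$. Apply \eqref{hyp} with $\sigma=s-2$ to the difference of the two functions $\bar\omega$, and pull back to $\Omega$. This gives
\[
\|\omega(t)-\wt\omega(t)\|_{s-2}\ls C\Big(\mathsf d(0)+|h(t)-\wt h(t)|_{s-1}+\int_0^t\mathsf d\,dt'\Big).
\]
By \eqref{hN}, $|h-\wt h|_{s-1}\ls C(\cN+\mathsf d')$.

Now apply Lemma \ref{lem.ell}(ii) with $\sigma=s-1$ to $v-\wt v$ and $F_j-\wt F_j$, in the geometry of $U$. The change of geometry produces errors bounded by $C|h-\wt h|_{s-1}$. It follows that $\mathsf d(t)^2$ is also bounded by the right side of \eqref{diff}. Finally, for every $\kappa>0$,
\[
\mathsf d'(t)\ls\kappa\,\mathsf d(t)+C_\kappa\|U(t)-\wt U(t)\|_0\ls\kappa\,\mathsf d(t)+C_\kappa\Big(\mathsf d(0)+C\int_0^t\mathsf d\,dt'\Big),
\]
because $\D_tU\in\cO^{s-1}$. Absorbing the first term and applying Gronwall's inequality proves (iii).
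\end{proof}

\section{Sharpness of the Stability Condition}\label{sec.sharp}

In this section $r=s-3/2$, and $\vartheta\in C_c^\infty((0,\infty))$ equals $1$ near $1$. For a state $U$, let $E_\lambda(U)$ be the energy \eqref{energy} with $(\phi,\phi_\alpha)=(N,\nu_\alpha)$. We first show that the existence of a solution forces this energy to be almost nonnegative.

\begin{lemma}\label{lem.vir}
If $U$ is a solution on $[0,T]$ with $\|U\|_s\ls K$, then
\[
E_\lambda(U(0))\gs-C(K)\lambda^{-1/4}\qquad\text{for }\lambda\gs\max(1,T^{-4}).
\]
\end{lemma}

\begin{proof}
We use \eqref{ueq}, in which now $e=[V,\Theta]N$ and $X_ju-u_j=[X_j,\Theta]N$. Since $\vartheta$ vanishes near zero, the operators $\lambda^{1/2}\Theta$ form a bounded family of order $s-1$. So Lemma \ref{lem.com}(i) gives
\[
|u|_0+|e|_0+\sum_j|X_ju-u_j|_0\ls C\lambda^{-1/2}.
\]
The functions $u_\alpha$ and $e_0$ are bounded in $L^2$. Therefore $I=(u,u_0)$ satisfies $|I|\ls C\lambda^{-1/2}$ and
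\[
\frac{dI}{dt}=|u_0|_0^2-\sum_j|u_j|_0^2-(Pu,u)+O(\lambda^{-1/2})\gs-E_\lambda(U(t))-C\lambda^{-1/2}.
\]
By \eqref{dE}, $E_\lambda(U(t))\ls E_\lambda(U(0))+Ct$. Integration gives $-tE_\lambda(U(0))\ls C(t^2+\lambda^{-1/2})$ for $t\ls\min(1,T)$. Take $t=\lambda^{-1/4}$.
\end{proof}

\begin{lemma}\label{lem.pack}
Let $U$ satisfy the hypotheses of Theorem \ref{SHARP}. For every small $\delta>0$ there are states $U_\lambda$, inducing the same $X_j$ on $\Sigma$ as $U$, such that
\[
\limsup_{\lambda\to\infty}\|U_\lambda-U\|_s\ls C_U\delta,\qquad\lim_{\lambda\to\infty}E_\lambda(U_\lambda)<0 .
\]
\end{lemma}

\begin{proof}
Choose coordinates on $\Sigma$, centered at the given point, in which the metric of $\Sigma$ is Euclidean at $y=0$. By hypothesis there is a unit covector $\xi_0$ with $\xi_0\cdot X_j(0)=0$ for all $j$ and $a(0)|\xi_0|_h+\beta(0,\xi_0)<0$.

\step{Step 1: The wave packet}
On $\R^d\ni Y$ define
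\[
L_j=X_j(0)\cdot\D_Y+i\,\xi_0\cdot\big(\D X_j(0)Y\big).
\]
Then $[L_j,L_k]=iB_{jk}(0,\xi_0)$. By Lemma \ref{lem.osc} there is $\psi\in C_c^\infty(\R^d)$ with $\|\psi\|_{L^2}=1$ and
\[
\gamma:=\sum_j\|L_j\psi\|_{L^2}^2+a(0)|\xi_0|_h<0 .
\]
For $\chi\in C_c^\infty(\R^d)$ put $W[\chi]=\lambda^{d/4}e^{i\lambda\xi_0\cdot y}\chi(\lambda^{1/2}y)$, so that $|W[\chi]|_\sigma=O(\lambda^\sigma)$. A classical operator of order $\mu$ with principal symbol $q$ acts on $W[\chi]$ as multiplication by $\lambda^\mu q(0,\xi_0)$, up to $o(\lambda^{\mu+\sigma})$ in $H^\sigma$. In the same sense $\vartheta(\jD/\lambda)$ acts as the identity. Since $X_j\in C^1$ and $\xi_0\cdot X_j(0)=0$, Taylor's formula gives
\[
\lambda^{-1/2}X_jW[\psi]=W[L_j\psi]+o(1)\quad\text{in }L^2 .
\]

Let $\varphi=\delta\lambda^{-1/2}\jD^{1/2-s}\re W[\psi]$. Then $|\varphi|_\sigma\ls C\delta\lambda^{\sigma-s}$. By Lemma \ref{lem.com}(i),
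\begin{equation}\label{Xphi}
\jD^{s-1/2}X_j\varphi=\delta\re W[L_j\psi]+o(1)\quad\text{in }L^2 .
\end{equation}
So $X_j\varphi$ is $O(\delta)$ in $H^{s-1/2}$ and tends to zero in every weaker Sobolev norm. Let $U_\lambda=U^\varphi$ be given by Lemma \ref{lem.pert}. For large $\lambda$ we have $\|U_\lambda-U\|_s\ls C_U\delta$. Moreover $\|U_\lambda-U\|_{s_0}\to0$ and $\|v^\varphi-v\|_s\to0$.

\step{Step 2: The energy of the perturbed state}
Let $\mathsf b\in H^{s-1}$ be the derivative of $\mathsf N$ in its last argument, evaluated at $(y,h,\D h)$. By \eqref{hN}, the vector $\mathbf e=\mathsf b(0)\xi_0\in\R^n$ is not zero. We claim that
\begin{align*}
N^\varphi&=N+\mathsf b\,\D\varphi+o(1)&&\text{in }H^{s-1},\\
\nu_j^\varphi&=\nu_j+\mathsf b\,\D X_j\varphi+o(1),\qquad\nu_0^\varphi=\nu_0+o(1)&&\text{in }H^{s-3/2}.
\end{align*}
The first expansion follows from Taylor's formula and \eqref{moser}, because $\D\varphi$ is bounded in $H^{s-1}$ and tends to zero in weaker norms. For the second, apply the chain rule to $\nu_j^\varphi=X_j\mathsf N(y,h+\varphi,\D h+\D\varphi)$. The derivatives of $\mathsf N$ converge in the algebra $H^{s-3/2}$, and $[X_j,\D]\varphi\to0$ there. The third follows from the definition of $\nu_0$, since $|\varphi|_{s-1/2}+\|v^\varphi-v\|_s\to0$.

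Now apply $\Theta$. The fixed functions $N$ and $\nu_\alpha$ contribute $o(1)$, because $\vartheta(\jD/\lambda)\to0$ strongly. By Lemma \ref{lem.com}(ii),
\[
|[\Theta,\mathsf b]\D\varphi|_{1/2}\ls C|\varphi|_{s-1/2}\to0,\qquad|[\Theta,\mathsf b]\D X_j\varphi|_0\ls C|X_j\varphi|_{s-1}\to0 .
\]
Also $(\mathsf b-\mathsf b(0))W[\chi]$ is $o(1)$ in $L^2$ and $O(\lambda)$ in $H^1$, hence $o(\lambda^{1/2})$ in $H^{1/2}$. With \eqref{Xphi} we obtain
\begin{align*}
\Theta N^\varphi&=\delta\lambda^{-1/2}\mathbf e\,\re(iW[\psi])+o(1)&&\text{in }H^{1/2},\\
\Theta\nu_j^\varphi&=\delta\,\mathbf e\,\re(iW[L_j\psi])+o(1),\qquad\Theta\nu_0^\varphi=o(1)&&\text{in }L^2 .
\end{align*}
Since $U_\lambda\to U$ in $H^{s_0}$, the operators $P^\varphi$ converge to $P$ in norm from $H^{1/2}$ to $H^{-1/2}$. Finally, $PW[\psi]=\lambda a(0)|\xi_0|_hW[\psi]+o(\lambda)$ in $L^2$. Therefore $E_\lambda(U_\lambda)\to\frac12\delta^2|\mathbf e|^2\gamma<0$.
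\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}]
The states that induce the same $X_j$ on $\Sigma$ as $U_*$ form a complete metric space under $\|\cdot\|_s$. Let $\mathcal S$ be an open ball about $U_*$ in this space. The function $\beta$ on $T^*\Sigma$ is the same for all these states, and $a|\xi|_h$ depends continuously on the state. So if the ball is small, every element of $\mathcal S$ satisfies the hypotheses of the theorem.

Let $\mathcal S_k\subset\mathcal S$ consist of the initial values of solutions on $[0,1/k]$ with $\|U\|_s\ls k$. By Lemma \ref{lem.cpt}, $\mathcal S_k$ is closed in $\mathcal S$. For any $U\in\mathcal S$ and any small $\delta$, the states $U_\lambda$ of Lemma \ref{lem.pack} lie in $\mathcal S\setminus\mathcal S_k$ for large $\lambda$, by Lemma \ref{lem.vir}. Thus $\mathcal S_k$ has empty interior. By Baire's theorem, $\mathcal S\setminus\bigcup_k\mathcal S_k$ is dense in $\mathcal S$. No state in this set is the initial value of a solution.
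\end{proof}

\appendix

\section{Standard Tools and Estimates}

The facts collected here are classical. We state the forms used above and indicate how they follow from the textbook versions.

In dimension $k$, the paraproduct decomposition \cite[Ch.~2]{BCD} gives
\begin{equation}\label{prod}
H^{\sigma_1}\cdot H^{\sigma_2}\subset H^\sigma\quad\text{if }\ \sigma\ls\min(\sigma_1,\sigma_2),\quad\sigma<\sigma_1+\sigma_2-\tfrac k2,\quad\sigma_1+\sigma_2>0 .
\end{equation}
For $\tau>k/2$ and $0<\sigma\ls\tau$ it also gives, with some $\kappa>0$,
\begin{equation}\label{moser}
\|cf\|_{H^\sigma}\lesssim\|c\|_{L^\infty}\|f\|_{H^\sigma}+\|c\|_{H^\tau}\|f\|_{H^{\sigma-\kappa}} .
\end{equation}
Smooth functions act on $H^\tau$ for $\tau>k/2$. If $\D_tw+\sum_iA_i\D_iw=S$ on $\R^n$, with symmetric matrices $A_i\in L^\infty_tH^s$, then for $0\ls\sigma\ls s$
\begin{equation}\label{hyp}
\|w(t)\|_{H^\sigma}\ls\Big(\|w(0)\|_{H^\sigma}+\int_0^t\|S\|_{H^\sigma}\Big)\exp\Big(c\int_0^t\sum_i\|A_i\|_{H^s}\Big),
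\end{equation}
and the Cauchy problem is uniquely solvable; see \cite[Ch.~4]{BCD}.

On $\Sigma$, let $\Op$ be the left quantization defined by a fixed atlas, a partition of unity and an even cutoff near $\xi=0$. Thus $\Op(cq)=c\Op(q)$ for functions $c(y)$. An operator is of \emph{type $(\mu,\tau)$}, where $\tau>d/2$, if it equals $\sum_lc_lQ_l$ with $\sum_l|c_l|_\tau<\infty$ and with $(Q_l)$ a bounded sequence of classical pseudodifferential operators of order $\mu$. Here ``bounded'' refers to a fixed, sufficiently large number of symbol seminorms. The principal symbol is $\sum_lc_lq_l$, where $q_l$ is that of $Q_l$. Comparison with $\Op(\sum_lc_lq_l)$ shows that it determines the operator modulo type $(\mu-1,\tau)$.

Suppose that $q=G(y,\mathbf c(y),\xi)$, where $\mathbf c\in H^\tau$ and $G$ is smooth and homogeneous of degree $\mu$ in $\xi$. Expansion in spherical harmonics in each chart shows that $\Op(q)$ is of type $(\mu,\tau)$. The $Q_l$ are independent of $\mathbf c$, and $c_l=G_l(y,\mathbf c(y))$ with $G_l$ smooth and rapidly decreasing in $l$.

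\begin{lemma}\label{lem.com}
Let $s>n/2+1$, and let $Q$ be a pseudodifferential operator on $\Sigma$ with symbol in $S^\mu_{1,0}$. The following statements hold with constants that are uniform on bounded sets.
\begin{enumerate}
\item[(i)] If $Z$ is a vector field in $H^{s-1/2}$, then $[Q,Z]:H^\sigma\to H^{\sigma-\mu}$ for $\sigma,\sigma-\mu\in[-\frac12,s-\frac12]$.
\item[(ii)] If $c\in H^{s-1}$, then $[Q,c]:H^\sigma\to H^{\sigma-\mu+1/2}$ for $\sigma,\sigma-\mu\in[-1,s-\frac32]$.
\item[(iii)] If $L$ is of type $(1,\tau)$ and the real part of its principal symbol is at least $\kappa|\xi|$, with $\kappa>0$, then $\re(Lu,u)\gs\frac\kappa4|u|_{1/2}^2-C|u|_0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in H^\tau$ with $\tau>d/2+\theta$ and $0<\theta\ls1$, and let $T_c$ be the paraproduct in a chart. Then $[Q,T_c]$ has order $\mu-\theta$ \cite[Ch.~6]{Mt}. Also $c-T_c$ maps $H^\sigma$ to $H^{\sigma+\theta}$ for $-\tau<\sigma\ls\tau-\theta$ \cite[Ch.~2]{BCD}. So $[Q,c]$ maps $H^\sigma$ to $H^{\sigma-\mu+\theta}$ when $\sigma,\sigma-\mu\in(-\tau,\tau-\theta]$. The case $\theta=1/2$ is (ii). The case $\theta=1$, with $[Q,c\D]=[Q,c]\D+c[Q,\D]$, gives (i).

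For (iii), mollify the $c_l$ at a small scale. The error is small in $H^{\tau'}$ for $d/2<\tau'<\tau$. So the change in $L$ is small as an operator from $H^{1/2}$ to $H^{-1/2}$, and the change in the symbol is uniformly small. Apply the classical G\aa rding inequality to the mollified operator.
\end{proof}

\begin{lemma}\label{lem.ell}
Let $O$ be a smooth bounded domain, $\tau>n/2$, and $\Psi\in H^{\tau+1}(O;\R^n)$ with $\det\D\Psi\gs c>0$. Define $\Delta,\dv,\curl,N,\bnb$ through $\nb=(\D\Psi)^{-\top}\D$. In \textup{(i)--(iii)} the constants depend only on $O$, the exponents, $c$ and $\|\Psi\|_{\tau+1}$, except where stated.
\begin{enumerate}
\item[(i)] For $1\ls\sigma\ls\tau+1$, the map $w\mapsto(\Delta w,w|_{\D O})$ is an isomorphism from $H^\sigma(O)$ onto $H^{\sigma-2}(O)\times H^{\sigma-1/2}(\D O)$.
\item[(ii)] For $3/2<\sigma\ls\tau+1$ and $w\in H^\sigma(O;\R^n)$,
\[
\|w\|_\sigma\lesssim\|\dv w\|_{\sigma-1}+\|\curl w\|_{\sigma-1}+|N^k\bnb w^k|_{\sigma-3/2}+\|w\|_0 .
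\]
\item[(iii)] Let $\sigma=\tau+1$, and let $Y_j$ be smooth vector fields spanning $T\D O$. Then the boundary term in \textup{(ii)} may be replaced by $\sum_j|w\cdot Y_j\Psi|_{\sigma-1/2}$, with a constant that also depends on the $Y_j$ and on $|\Psi|_{\sigma+1/2}$.
\item[(iv)] Let $\Psi=\Phi_h$ and $1\ls\sigma\ls s$. There is a linear right inverse of $\dv$, independent of $\sigma$, from $\{g\in H^{\sigma-1}:\int_{\idm_h}g=0\}$ to $H^\sigma\cap H^1_0$. Its norm is locally bounded in $h\in H^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (iv) we use the Stokes problem $-\Delta w+\nb q=0$, $\dv w=g$, $w|_{\D O}=0$. After multiplication by $\det\D\Psi$, the Laplace and Stokes operators have divergence form with coefficients in $H^\tau$. The case $\sigma=1$ of (i) and (iv) is the variational theory.

For the higher estimates, localize to small balls, flatten $\D O$ and freeze the coefficients. A linear change of variables turns each frozen problem into the Euclidean one in the whole space or in a half space. There the Dirichlet and Stokes estimates are classical. In (ii), $w_n$ solves a Dirichlet problem, and the other components solve Neumann problems with $\D_nw_i=\D_iw_n+(\curl w)_{ni}$. In (iii), the tangential components solve Dirichlet problems, and $\D_nw_n$ is given by the divergence.

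The coefficients are H\"older continuous, so they oscillate little on small balls. By \eqref{moser} and interpolation, the errors made in freezing are absorbed up to a lower order norm. This proves (ii), (iii), and the estimates in (i) and (iv) at the highest exponent. Approximation of $\Psi$ and the data by smooth ones gives solvability at that exponent. Interpolation gives the remaining exponents.
\end{proof}

The last lemma is the computation that underlies Melin's inequality \cite{Me}.

\begin{lemma}\label{lem.osc}
Let $L_j=b_j\cdot\D_Y+i\,c_j\cdot Y$ with $b_j,c_j\in\R^d$, and let $[L_j,L_k]=iB_{jk}$. Then
\[
\inf\Big\{\sum_j\|L_j\psi\|_{L^2}^2:\ \psi\in C_c^\infty(\R^d),\ \|\psi\|_{L^2}=1\Big\}=\tfrac12\tr\sqrt{B^\top B}.
\]
\end{lemma}

\begin{proof}
The infimum is unchanged if $\psi$ ranges over the Schwartz space. An orthogonal change in the index $j$ puts $B$ into block diagonal form, with nonzero eigenvalues $\pm i\mu_1,\dots,\pm i\mu_k$. The operators that belong to the kernel of $B$ then commute with all the others. A linear symplectic change of variables, which is unitarily implemented \cite[Theorem 18.5.9]{Ho}, turns the sum into
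\[
\sum_{l\ls k}\mu_l\big(\|\D_l\psi\|_{L^2}^2+\|Y_l\psi\|_{L^2}^2\big)+\int q(Y_{k+1},\dots,Y_d)|\psi|^2\,dY ,
\]
where $q$ is a nonnegative quadratic form. The first sum is at least $\sum_l\mu_l$, with equality for the standard Gaussian in $Y_1,\dots,Y_k$. The integral tends to zero when $\psi$ concentrates at the origin in the other variables.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, On the Cauchy problem for gravity water waves, \emph{Invent. Math.} 198 (2014), 71--163.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CL} D. Christodoulou and H. Lindblad, On the motion of the free surface of a liquid, \emph{Comm. Pure Appl. Math.} 53 (2000), 1536--1602.

\bibitem{Eb} D. G. Ebin, The equations of motion of a perfect fluid with free boundary are not well posed, \emph{Comm. Partial Differential Equations} 12 (1987), 1175--1201.

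\bibitem{EM} D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, \emph{Ann. of Math.} 92 (1970), 102--163.

\bibitem{GW} X. Gu and F. Wang, Well-posedness of the free boundary problem in incompressible elastodynamics under the mixed type stability condition, arXiv:1804.00972.

\bibitem{H1} C. Hao, Rayleigh--Taylor instability and Hadamard ill-posedness for the rotating free-boundary Euler equations in three dimensions, arXiv:2611.15083.

\bibitem{H2} C. Hao, Linear Hadamard ill-posedness of the 3D free-boundary incompressible ideal MHD at a rotating equilibrium, arXiv:2612.10248.

\bibitem{HL} C. Hao and T. Luo, Ill-posedness of free boundary problem of the incompressible ideal MHD, \emph{Comm. Math. Phys.} 376 (2020), 259--286.

\bibitem{HW} C. Hao and D. Wang, A priori estimates for the free boundary problem of incompressible neo-Hookean elastodynamics, \emph{J. Differential Equations} 261 (2016), 712--737; arXiv:1403.1309.

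\bibitem{HY} C. Hao and S. Yang, Hadamard well-posedness and nonuniform dependence for the incompressible free-boundary ideal MHD equations, arXiv:2610.26268.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HH} X. Hu and Y. Huang, Well-posedness of the free boundary problem for incompressible elastodynamics, \emph{J. Differential Equations} 266 (2019), 7844--7889.

\bibitem{IPTT1} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations, arXiv:2309.05625.

\bibitem{IPTT2} M. Ifrim, B. Pineau, D. Tataru and M. A. Taylor, Sharp well-posedness for the free boundary MHD equations, arXiv:2412.15625.

\bibitem{LMP} G. Laval, C. Mercier and R. Pellat, Necessity of the energy principles for magnetostatic stability, \emph{Nuclear Fusion} 5 (1965), 156--158.

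\bibitem{LWZ1} H. Li, W. Wang and Z. Zhang, Well-posedness of the free boundary problem in incompressible elastodynamics, arXiv:1802.08819.

\bibitem{LWZ2} H. Li, W. Wang and Z. Zhang, Well-posedness of the free boundary problem in elastodynamics with mixed stability condition, arXiv:1911.06195.

\bibitem{Me} A. Melin, Lower bounds for pseudo-differential operators, \emph{Ark. Mat.} 9 (1971), 117--140.

\bibitem{Mt} G. M\'etivier, \emph{Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems}, Edizioni della Normale, Pisa, 2008.

\bibitem{SZ} J. Shatah and C. Zeng, Geometry and a priori estimates for free boundary problems of the Euler equation, \emph{Comm. Pure Appl. Math.} 61 (2008), 698--744.

\bibitem{Ta} M. E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.

\bibitem{Tr} Y. Trakhinin, Well-posedness of the free boundary problem in compressible elastodynamics, \emph{J. Differential Equations} 264 (2018), 1661--1715.

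\end{thebibliography}

\end{document}
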